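\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}
\newenvironment{proof}[1][Proof]{\par\noindent\textbf{#1.} }{\hfill$\square$\par\medskip}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Stable solitary waves of every Morse index\\ for regularized Boussinesq equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lin proved that a solitary wave of a regularized Boussinesq equation is linearly
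unstable if its Morse index is odd and $dP/dc<0$, or even and $dP/dc>0$, where $P$
is the momentum and $c$ is the speed. We show that every remaining case contains
waves that are orbitally and asymptotically stable in the energy space. In
particular there are stable waves with $dP/dc<0$, and stable waves of arbitrarily
large Morse index. For the cubic nonlinearity and a Baire generic small
perturbation of a dispersion of order greater than three, stable waves of all
indices coexist at one speed. So do waves with prescribed numbers of real and of
oscillatory growing modes. The proof binds two waves by an exponentially small
change of the dispersion, and controls the sign of the radiative damping of their
relative motion.
\end{abstract}

\section{Introduction}

This paper concerns the regularized Boussinesq (RBou) type equations
\begin{equation}
\partial_t^2u-\partial_x^2u-\partial_x^2(u^3)+\partial_t^2\M u=0,\label{RBou}
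\end{equation}
where $\M$ is the Fourier multiplier with an even symbol $\alpha(k)\ge0$. Put
$\Cc=1+\M$ and $\Lambda=c^2\Cc-1$. A solitary wave $U(x-ct)$ with $c>1$ has a real
profile $0\ne U\in H^1(\R)$ solving
\begin{equation}
\Lambda U=U^3.\label{profile}
\end{equation}
Let $L=\Lambda-3U^2$. The \emph{Morse index} of $U$ is the number of negative
eigenvalues of $L$, and $U$ is \emph{nondegenerate} if $\ker L$ is spanned by $U'$.
A nondegenerate wave lies on a branch $U_c$, with momentum and mass
\[
P(c)=c\langle \Cc U_c,U_c\rangle,\qquad M(c)=\int U_c\,dx .
\]
Here $\langle g,h\rangle=\int gh\,dx$.

For general dispersions and nonlinearities, Lin \cite{Lin} proved that a
nondegenerate wave of Morse index $n$ has a purely growing mode if
$(-1)^nP'(c)>0$. He asked what happens when this condition fails, whether
oscillatory growing modes then appear, and whether energy saddles can be nonlinearly
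stable \cite[Section 5(d)]{Lin}. We answer these questions for (\ref{RBou}) when the
dispersion has order greater than three.

Let $\Omega(k)=k/\sqrt{1+\alpha(k)}$ be the linear dispersion relation. For $a>0$ we
always write $\sigma=a/4$. We call $(\alpha,c,a)$ \emph{admissible} if $c>1$,
$\alpha(0)=0$, $\alpha$ is continuous on the strip $|\im k|\le a$ and holomorphic
inside it, and for some $m>3$ and $c_1<c$
\begin{align}
&|1+\alpha(k)|\asymp|c^2(1+\alpha(k))-1|\asymp(1+|k|)^m &&(|\im k|\le a),\label{A1}\\
&|\im\Omega(k+i\sigma)|\le c_1\sigma &&(k\in\R).\label{A2}
\end{align}
Condition (\ref{A2}) says that the wave outruns linear radiation. Let
$L^2_\sigma=\{u:e^{\sigma x}u\in L^2\}$. A number $\lambda$ with $\re\lambda\ge0$ is
an \emph{eigenvalue} of the wave if
\begin{equation}
(\lambda-c\partial_x)^2\Cc u=\partial_x^2(u+3U^2u)\label{eig}
\end{equation}
has a solution $0\ne u\in L^2_\sigma$. For $\re\lambda>0$ these are the usual
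growing modes in $L^2$. We say that $U$ has \emph{type} $(n,r,q)$ if it is
nondegenerate, has Morse index $n$, satisfies $P'\neq0$, and its nonzero eigenvalues
are $r$ positive numbers and $q$ pairs of non-real numbers with positive real part.
We also require these to be simple zeros of the determinant (\ref{det}) below. Such a
wave satisfies
\begin{equation}
\sgn P'=(-1)^{n-1+r},\label{parity}
\end{equation}
which is a form of Lin's criterion.

We start from a symbol $\alpha_0$ with the following properties.

\medskip\noindent
(H) $\alpha_0$ is even and nonnegative on $\R$, and $\alpha_0(k)=k^2+O(k^4)$ near $0$.
It is holomorphic in a strip $|\im k|<a_0$, where $|1+\alpha_0(k)|\asymp(1+|k|)^m$
with $m>3$. Its group velocity satisfies $|\Omega_0'(k)|<1$ for real $k\ne0$.

\medskip\noindent
An example is $\alpha_0=k^2+\beta k^4$ with any $\beta>0$, which gives the higher
order Boussinesq equation of \cite{DEE}. Let $\mathcal W_a$ be the Banach space of
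real even functions with $\|W\|_a=\int e^{a|x|}|W|\,dx<\infty$, and set
\[
\alpha_W(k)=\alpha_0(k)\bigl(1+\hat W(k)\bigr),\qquad
\hat W(k)=\int e^{-ikx}W(x)\,dx.
\]
Call the pair $(W,c)$ \emph{complete} if (\ref{RBou}) with symbol $\alpha_W$ has a
solitary wave of speed $c$ and type $(n,r,q)$ for all integers
\begin{equation}
n\ge1,\qquad r,q\ge0,\qquad r+2q\le2n-2.\label{range}
\end{equation}

\begin{theorem}\label{T1}
Assume (H), and let $c_0>1$ be close enough to $1$. There are $a>0$, an open ball
$\mathcal B\subset\mathcal W_a$ about $0$ and an open interval $I\ni c_0$ such that
$(\alpha_W,c,a)$ is admissible on $\mathcal B\times I$, and:

(i) For every $c\in I$, the pair $(W,c)$ is complete for all $W$ in a dense
$G_\delta$ subset of $\mathcal B$.

(ii) For every $W$ in a dense $G_\delta$ subset of $\mathcal B$, the pair $(W,c)$ is
complete for all $c$ in a dense $G_\delta$ subset of $I$.
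\end{theorem}

To state the nonlinear result, put $B=\partial_x\Cc^{-1/2}$ and write (\ref{RBou}) as
\begin{equation}
u_t=Bw,\qquad w_t=B(u+u^3).\label{sys}
\end{equation}
The energy of $\bu=(u,w)$ is $H(\bu)=\int e(\bu)\,dx$, where
$e(\bu)=\frac12(u^2+w^2)+\frac14u^4$. The system is globally well posed in the energy
space $X=(L^2\cap L^4)\times L^2$, and its solitary waves are
$\bU_c=(U_c,-c\,\Cc^{1/2}U_c)$.

\begin{theorem}\label{T2}
Let $(\alpha,c_0,a)$ be admissible and let $U_{c_0}$ have type $(n,0,0)$ for some
$n$. If $\bu$ solves (\ref{sys}) and $\delta^2=H(\bu(0)-\bU_{c_0})$ is small enough,
then there are a $C^1$ function $y(t)$ and a speed $c_+=c_0+O(\delta)$ such that
\[
\sup_{t\ge0}H\bigl(\bu(t,\cdot+y(t))-\bU_{c_0}\bigr)\le C\delta^2 .
\]
Moreover, as $t\to\infty$ we have $\dot y(t)\to c_+$ and, for every $x_0\in\R$,
\[
\int_{x_0}^\infty e\bigl(\bu(t,\cdot+y(t))-\bU_{c_+}\bigr)\,dx\to0 .
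\]
\end{theorem}

\begin{corollary}\label{C1}
For each complete pair in $\mathcal B\times I$ and every $n\ge1$, there is an
orbitally and asymptotically stable solitary wave of speed $c$ and Morse index $n$.
It has $dP/dc>0$ if $n$ is odd, and $dP/dc<0$ if $n$ is even.
\end{corollary}

Thus Lin's criterion is optimal for RBou type equations: no further instability can
be deduced from the Morse index and the sign of $dP/dc$. For $n\ge2$ these two data do
not imply stability either. They are the same for the types $(n,0,0)$ and $(n,0,1)$,
and the second type has an oscillatory instability and no purely growing mode. The
number of growing modes can also exceed the Morse index. None of this requires a
nonlocal operator.

\begin{corollary}\label{C2}
Each type in (\ref{range}) occurs for an admissible polynomial symbol. In particular,
for every $n$ there is a partial differential equation (\ref{RBou}) with an orbitally
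and asymptotically stable solitary wave of Morse index $n$.
\end{corollary}

We now compare these results with earlier work. The energy method
\cite{Ben,BSS,GSS} proves stability when $n=1$ and $P'>0$, and Pego and Weinstein
\cite{PW92} found a real growing mode when $n=1$ and $P'<0$. For KDV and BBM type
equations, index theorems \cite{KS,LZ,Pel} account for the negative directions of a
saddle by growing modes and by neutral modes of negative Krein signature. Neutral
modes of this kind have been studied for multi-pulses of the fifth order KDV equation
\cite{CP,PaS}, without a proof of nonlinear stability. For Schr\"odinger equations,
their coupling to radiation is a known cause of instability \cite{CPV}.

The energy method and these index theorems do not apply to (\ref{RBou}), whose
energy-momentum functional is infinitely indefinite \cite{Sm}, as it is for gravity
water waves. Small waves were shown to be linearly stable in weighted spaces in
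\cite{PW97} for Boussinesq models, and in \cite{PS} for water waves. Nonlinear
stability was obtained for lattices in \cite{FP,Miz} and for the Benney--Luke equation
in \cite{MPQ}. These results, like the recent ones \cite{BCDM,CDM} for the good
Boussinesq and BBM equations, concern single pulses that satisfy the classical slope
condition. We know of no earlier nonlinearly stable wave with $n\ge2$ or with $P'<0$ in
any of the three classes considered in \cite{Lin}.

The proof of Theorem \ref{T1} runs as follows. The eigenvalues are the zeros of a
determinant whose expansion at $0$ is, up to a nonvanishing factor,
\[
P'\lambda^2+\Gamma\lambda^3+O(\lambda^4),\qquad \Gamma=M'(M+cM').
\]
The first term corresponds to the moving kernel formula of \cite{Lin}. The second can
have either sign. We place a wave of index $n$ and a ground state at a large distance
$R$, and add to $W$ four exponentially small bumps supported near $\pm R$. Their
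amplitudes can be chosen so that the two waves form a bound state of index $n+1$ with
\emph{prescribed} values of $P'$ and $M'$. This lets us put the two new small zeros of
the determinant on either side of the imaginary axis. Induction and Baire's theorem
finish the proof.

Lyapunov--Schmidt reduction for multi-pulses is classical; see for example \cite{San}.
The category argument is the one Newhouse used to produce infinitely many sinks
\cite{New}. The proof of Theorem \ref{T2} follows the scheme of \cite{Miz,MPQ}, and the
ground state is treated through the KDV limit as in \cite{PW97,MPQ}. The new step is the
control of $P'$ and $\Gamma$ in the binding construction.

Section 2 studies the determinant. Section 3 contains the binding construction and the
proofs of Theorem \ref{T1} and Corollary \ref{C2}. Theorem \ref{T2} is proved in
Section 4. Section 5 discusses the mechanism and the limits of the results. The small
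ground state is treated in the Appendix.

\section{The eigenvalue problem}

Throughout this section $(\alpha,c,a)$ is admissible. We write
$(\alpha_j,c_j)\to(\alpha,c)$ if $c_j\to c$, $\alpha_j\to\alpha$ locally uniformly on
$|\im k|\le a$, and the lower bounds in (\ref{A1}) hold with constants and an exponent
$m>3$ independent of $j$. Then $\Omega_j$ and the symbol of $\Lambda_j^{-1}$ converge
uniformly on the strip. In particular (\ref{A2}) holds for large $j$.

\subsection{Profiles}

Let $\Dd_a$ be the space of functions $g$ with $e^{a|x|}\partial_x^jg\in L^2$ for all
$j\ge0$.

\begin{lemma}\label{Lprof}
(a) Every profile is in $\Dd_a$. If $v\in L^2$ and $Lv\in\Dd_a$, then $v\in\Dd_a$.

(b) A nondegenerate profile $U$ lies on a smooth branch $c\mapsto U_c\in\Dd_a$. If
$(\alpha_j,c_j)\to(\alpha,c)$, then for large $j$ there are nondegenerate profiles
$U_j$ with the Morse index of $U$, and $U_j\to U$ in $H^1$. All these profiles are even
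if $U$ is.
\end{lemma}

\begin{proof}
(a) Both equations have the form $v=\Lambda^{-1}(Vv+g)$, where $V$ is bounded and tends
to $0$ at infinity. For large $R$, the map $v\mapsto\Lambda^{-1}(1_{|x|>R}Vv)$ is a
contraction both on $L^2$ and on $L^2_a\cap L^2_{-a}$, by (\ref{A1}). So $v$ belongs to
the latter space. Derivatives are handled by the smoothing of $\Lambda^{-1}$.

(b) Solve
\[
v=\Lambda^{-1}(v^3+\ell U'),\qquad \langle v-U,U'\rangle=0
\]
for $(v,\ell)$ near $(U,0)$, regarding $\Lambda^{-1}$ as the parameter. On
$H^1\times\R$, and on the weighted Sobolev spaces that define $\Dd_a$, the
linearization is an injective compact perturbation of the identity. So the implicit
function theorem applies. Since $\langle\Lambda v-v^3,v'\rangle=0$, we get $\ell=0$.
Evenness follows from local uniqueness. By the Birman--Schwinger principle, the Morse
index and $\dim\ker L$ count the eigenvalues $>1$ and $=1$ of the compact self-adjoint
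operator $3U\Lambda^{-1}U$. This operator varies continuously in norm, and $1$ always
remains an eigenvalue.
\end{proof}

The lemma uses only (\ref{A1}). We write $\dot U=\partial_cU_c$. From (\ref{profile}),
\begin{equation}
L\dot U=-2c\,\Cc U=-\frac2c(U+U^3),\qquad M=\frac1{c^2-1}\int U^3dx.\label{dotU}
\end{equation}

\subsection{The determinant}

On $L^2_\sigma$ the operator $\partial_x$ has the bounded inverse
$\partial^{-1}=-\int_x^\infty$, and a multiplier acts through its symbol on the line
$\zeta=k+i\sigma$. Equation (\ref{eig}) becomes $T(\lambda)u=0$, where
\[
T(\lambda)=\Cc(c-\lambda\partial^{-1})^2-1-3U^2
=L-2c\lambda\,\Cc\partial^{-1}+\lambda^2\Cc\partial^{-2}.
\]
The inverse of $T(\lambda)+3U^2$ is the multiplier
\begin{equation}
G_\lambda(\zeta)=\frac{\Omega(\zeta)^2}
{(c\zeta+i\lambda-\Omega(\zeta))(c\zeta+i\lambda+\Omega(\zeta))}.\label{G}
\end{equation}
Let $2b=(c-c_1)\sigma$. For $\re\lambda\ge-b$, both factors in the denominator have
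imaginary part at least $b$. Hence $|G_\lambda|\le b^{-2}|\Omega|^2\in L^2(dk)$. For any
$V\in H^1$ the operator $VG_\lambda V$ is therefore Hilbert--Schmidt on $L^2_\sigma$, and
we define
\begin{equation}
\Delta_V(\lambda)={\det}_2(1-3VG_\lambda V).\label{det}
\end{equation}
Recall that ${\det}_2(1-K)=\prod(1-\nu_j)e^{\nu_j}$, where $\nu_j$ are the eigenvalues
of $K$. It is holomorphic in $K$, Lipschitz on bounded sets of Hilbert--Schmidt
operators, and determined by the traces of $K^j$, $j\ge2$ \cite[Chapter 9]{Sim}.

Thus $\Delta_V$ is holomorphic and real for real $\lambda$. By dominated convergence,
$\Delta_V(\lambda)\to1$ as $|\lambda|\to\infty$ in $\re\lambda\ge-b$. Since
(\ref{eig}) is equivalent to $u=3G_\lambda U^2u$, the eigenvalues of $U$ are the zeros
of $\Delta_U$ in $\re\lambda\ge0$.

The maximum principle and (\ref{A2}) give $|\im\Omega(k+iy)|\le c_1y$ for
$0\le y\le\sigma$. So for $\re\lambda\ge0$ the convolution kernel of $G_\lambda$ does not
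change if $\sigma>0$ is decreased, and for $\re\lambda>0$ we may take $\sigma=0$.
Exponential weights cancel in the integrals that express the traces. Hence $\Delta_U$ on
$\re\lambda\ge0$, and the type of $U$, are unchanged when $a$ is decreased. For the same
reason, the eigenvalues with $\re\lambda>0$ are those in $L^2$.

\begin{lemma}\label{Lsplit}
Let $(\alpha_j,c_j)\to(\alpha,c)$, $R_j\to\infty$, and
$V_j-V-\tilde V(\cdot-R_j)\to0$ in $H^1$. Then $\Delta_{V_j}$, formed with
$(\alpha_j,c_j)$, converges to $\Delta_V\Delta_{\tilde V}$ uniformly on
$\re\lambda\ge-b$. The case $\tilde V=0$ is allowed.
\end{lemma}

\begin{proof}
By dominated convergence, the multipliers (\ref{G}) converge in $L^2(dk)$ uniformly in
$\lambda$. The Hilbert--Schmidt norm of $gG_\lambda h$ is at most
$C\|g\|_2\|h\|_\infty\|G_\lambda\|_2$. So we may use the limiting multiplier, and replace
$V_j$ by $\chi_jV+(\chi_j\tilde V)(\cdot-R_j)$ with $\chi_j=1_{|x|<R_j/3}$. The operator
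is then a $2\times2$ block matrix. Up to translation, its diagonal blocks converge to
$3VG_\lambda V$ and $3\tilde VG_\lambda\tilde V$. The other two blocks are bounded by a
constant times the $L^2(|x|>R_j/3)$ norm of the inverse Fourier transform of
$G_\lambda(\cdot+i\sigma)$. This norm tends to zero uniformly in $\lambda$, because these
functions form a relatively compact subset of $L^2$.
\end{proof}

\subsection{The expansion at $\lambda=0$}

\begin{lemma}\label{Lexp}
Let $U$ be nondegenerate with Morse index $n$, and let $\Gamma=M'(M+cM')$. Then
\begin{equation}
\Delta_U(\lambda)=(-1)^{n-1}d(\lambda)\,(P'\lambda^2+\Gamma\lambda^3)+O(\lambda^4),
\label{exp}
\end{equation}
where $d$ is holomorphic near $0$ and $d(0)>0$.
\end{lemma}

\begin{proof}
Let $K(\lambda)=3UG_\lambda U$. The operator $K(0)=3U\Lambda^{-1}U$ has the same nonzero
eigenvalues on $L^2_\sigma$ as on $L^2$, with the same algebraic multiplicities, since
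the traces of its powers agree. So they are real, $n$ of them exceed $1$, and $1$ is
simple. Let $\nu(\lambda)$ continue the eigenvalue $1$, and let $\Pi_\lambda$ be its
spectral projection. Then $\Delta_U=(1-\nu)d_1$, where $d_1$ is holomorphic and
$\sgn d_1(0)=(-1)^n$.

Put $u=U'-\lambda\dot U$ and $u^*=U'+\lambda\dot U$. By (\ref{dotU}),
\[
T(\lambda)u=\lambda^2\Cc\partial^{-1}(U+2c\dot U)-\lambda^3\Cc\partial^{-2}\dot U .
\]
In the same way $T(\lambda)^tu^*=O(\lambda^2)$ in $L^2_{-\sigma}$, where $t$ denotes the
transpose. Since $\alpha(0)=0$, integration by parts gives
\[
\langle g,\Cc\partial^{-1}h\rangle+\langle h,\Cc\partial^{-1}g\rangle
=-\int g\,dx\int h\,dx\qquad(g,h\in\Dd_a).
\]
Therefore
\begin{align*}
\langle u^*,Tu\rangle
&=-\lambda^2\langle U,\Cc(U+2c\dot U)\rangle\\
&\quad+\lambda^3\bigl[\langle\dot U,\Cc\partial^{-1}(U+2c\dot U)\rangle
+\langle U,\Cc\partial^{-1}\dot U\rangle\bigr]+O(\lambda^4)\\
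&=-P'\lambda^2-\Gamma\lambda^3+O(\lambda^4).
\end{align*}
Now let $g=Uu$ and $g^*=Uu^*$. We have $(1-K)g=UG_\lambda Tu=O(\lambda^2)$, so
$(1-\Pi_\lambda)g=O(\lambda^2)$. Likewise $(1-\Pi_\lambda^t)g^*=O(\lambda^2)$. Hence
\[
\langle g^*,(1-K)g\rangle=(1-\nu)\bigl(\|UU'\|_2^2+O(\lambda^2)\bigr)+O(\lambda^4).
\]
On the other hand $3G_\lambda^tU^2u^*=u^*-G_\lambda^tT^tu^*$, so the left side equals
$\frac13\langle u^*,Tu\rangle+O(\lambda^4)$. Comparing the two expressions gives
(\ref{exp}).
\end{proof}

Since $\Delta_U(+\infty)=1$, the relation (\ref{parity}) follows from (\ref{exp}).

\begin{lemma}\label{Lopen}
If $U$ has type $(n,r,q)$, then so do the profiles $U_j$ of Lemma \ref{Lprof}(b), for
admissible $(\alpha_j,c_j,a)$ and large $j$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{Lsplit} and Rouch\'e's theorem. In a small disc about $0$ the function
$\Delta_{U_j}$ has exactly two zeros. By (\ref{exp}) both are at $0$, and $P'\ne0$. The
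simple zeros in $\re\lambda>0$ persist, and the real ones stay real. Away from all these
zeros, $|\Delta_U|$ is bounded below on $\re\lambda\ge0$.
\end{proof}

The starting point of the induction is the next lemma, proved in the Appendix.

\begin{lemma}\label{Lsmall}
Assume (H). For each $c>1$ close enough to $1$ there is $a<a_0$ such that
$(\alpha_0,c,a)$ is admissible and has an even profile of type $(1,0,0)$ with positive
mass.
\end{lemma}

Fix such a speed $c_0$ and such an $a$. Lemmas \ref{Lprof} and \ref{Lopen} give a ball
$\mathcal B$ and an interval $I$ on which $(\alpha_W,c,a)$ is admissible and has an even
profile $Q=Q_{W,c}$ of type $(1,0,0)$ and positive mass, continuous in $(W,c)$. We call
$Q$ the \emph{ground state}. By (\ref{parity}), $P_Q'>0$.

\section{Binding two solitary waves}

\subsection{The binding step and the proof of Theorem \ref{T1}}

Let $(W,c)\in\mathcal B\times I$ and let $U$ be a nondegenerate profile. Since
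$\langle U^2,U'\rangle=0$, there is a unique $Y_U\in\Dd_a$ with
\[
LY_U=3U^2,\qquad\langle Y_U,U'\rangle=0 .
\]
The functions $\dot Q$ and $Y_Q$ are even. Define
\begin{equation}
\begin{aligned}
\gamma_1&=U*Q,&\gamma_3&=\dot U*Q+U*\dot Q,\\
\gamma_2&=U'*Q,\qquad&\gamma_4&=Y_U*Q+U*Y_Q .
\end{aligned}\label{gam}
\end{equation}
We call $U$ \emph{extendable} if $M_U>0$, $P_U'+P_Q'>0$, and $\gamma_1,\dots,\gamma_4$
are linearly independent. The last condition is unaffected by adding a multiple of $U'$
to $\dot U$.

The ground state is extendable. Indeed, $\hat Q$ is analytic, so convolution with $Q$ is
injective on $L^2$. It is thus enough to show that
\begin{equation}
Q,\ Q',\ \dot Q,\ Y_Q\quad\text{are linearly independent.}\label{ind}
\end{equation}
The operator $L$ annihilates $Q'$ and maps the other three functions to $-2Q^3$,
$-\frac2c(Q+Q^3)$ and $3Q^2$. These are independent because the range of $Q$ contains an
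interval.

\begin{proposition}\label{Pbind}
Let $c_*\in I$, let $W\in\mathcal B$ have compact support, and let $U$ be an extendable
profile of speed $c_*$ and type $(n,r,q)$. Choose one of the types
\[
(n+1,r,q),\quad(n+1,r+1,q),\quad(n+1,r+2,q),\quad(n+1,r,q+1).
\]
Then there are compactly supported kernels $\tilde W$, arbitrarily close to $W$ in
$\mathcal W_a$, that have an extendable profile of speed $c_*$ and of the chosen type.
\end{proposition}

We first deduce the main results from this proposition.

\medskip
\begin{proof}[Proof of Theorem \ref{T1}]
Fix $(n,r,q)$ as in (\ref{range}). The set of $(W,c)\in\mathcal B\times I$ that have a
wave of this type is open, by Lemma \ref{Lopen}. We claim that its section at each fixed
$c$ is dense in $\mathcal B$. Compactly supported kernels are dense, so take one and
start from its ground state. Since $\lceil r/2\rceil+q\le n-1$, we reach the type
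$(n,r,q)$ by $n-1$ applications of Proposition \ref{Pbind}. The total change of $W$ is
as small as we wish, which proves the claim. Baire's theorem now gives (i).

For (ii), take $W$ in the intersection of the sets from (i) over all rational $c\in I$.
For such $W$, each type occurs on an open dense set of speeds. Intersect these sets.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
Take $\alpha_0=k^2+k^4$. The preceding proof gives a wave of the required type for a
kernel $W$ with $\|W\|_a\le\frac18$, supported in some interval $[-R,R]$. Put
$E_N(k)=(Rk)^{2N}/(2N)!$. Let $p_N$ be the sum of $E_N$ and the Taylor polynomial of
$\hat W$ of degree less than $2N$. Then $p_N$ is even and $p_N\to\hat W$ locally
uniformly. Taylor's formula gives $|p_N-E_N|\le\frac18(1+|E_N|)$ on the strip.

If $|E_N(k)|\ge\frac18$, then $|k|\ge N/(CR)$ and so $|\arg E_N(k)|\le C'aR$, with
absolute constants $C,C'$. Decrease $a$, independently of $N$, until $C'aR\le\frac18$.
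This does not change the type. Now $\bigl|E_N-|E_N|\bigr|\le\frac14(1+|E_N|)$ on the
whole strip, and therefore $\re(1+p_N)\ge\frac58$ there. So the polynomials
$\alpha_N=\alpha_0(1+p_N)$ are nonnegative on $\R$ and satisfy
$|\alpha_N|\ge\frac58|\alpha_0|$. It follows that $(\alpha_N,c)\to(\alpha_W,c)$, and that
for large $N$ the triple $(\alpha_N,c,a)$ is admissible with $m=\deg\alpha_N$. Apply
Lemma \ref{Lopen} and Theorem \ref{T2}.
\end{proof}

The rest of this section proves Proposition \ref{Pbind}.

\subsection{Bound states with prescribed $P'$ and $M'$}

Evaluate the following quantities at $c_*$:
\[
p_0=\tfrac12\min(P_U'+P_Q',P_Q'),\quad M_*=M_U+M_Q,\quad
\mu_-=-\frac{M_*}{2c_*},\quad\mu_+=M_* .
\]

\begin{lemma}\label{Lbound}
For all large $R$ there is a continuous family of compactly supported kernels $\tilde W$
and profiles $\tilde U$ of speed $c_*$, indexed by
$(p,\mu)\in[-p_0,p_0]\times[\mu_-,\mu_+]$, with these properties. The profile $\tilde U$
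is nondegenerate, has Morse index $n+1$, and satisfies
\[
P'_{\tilde U}=p,\qquad M'_{\tilde U}=\mu .
\]
As $R\to\infty$, uniformly in $(p,\mu)$,
\begin{equation}
\|\tilde W-W\|_a+\|\tilde U-U-Q(\cdot-R)\|_{H^1}\to0 .\label{close}
\end{equation}
\end{lemma}

\begin{proof}
Since $W$ has compact support and $a<a_0$, (\ref{A1}) holds in a strip of half-width
$\kappa>a$ for $c$ near $c_*$. So the branches $U_c$ and $Q_c$ are smooth with values in
$\Dd_\kappa$.

Let $\M_0$ be the multiplier with symbol $\alpha_0$. The operator $\M_0\partial_x$ is
injective on $\Dd_a$, so the functions $\M_0\gamma_l'$ are linearly independent. Choose
real $\phi_1,\dots,\phi_4\in C_0^\infty$ such that, at $c=c_*$,
\begin{equation}
(\M_0\phi_i*\gamma_l')(0)=\delta_{il}.\label{dual}
\end{equation}
For $h\in\R^4$ we use the kernel
\[
W+\sum_ih_i\Phi_i,\qquad\Phi_i(x)=\phi_i(x-R)+\phi_i(-x-R).
\]
Its profiles are the nonzero critical points in $H^{m/2}$ of
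\[
S(u)=\tfrac12\langle\Lambda_hu,u\rangle-\tfrac14\int u^4dx,\qquad
\Lambda_h=\Lambda+c^2\sum_ih_i\M_0\Phi_i*{}.
\]
The functions $\hat\Phi_i$ are bounded on $\R$ uniformly in $R$.

\emph{Step 1. Reduction.} For $|s|\le1$ let $\tau g=g(\cdot-R-s)$, and put
\[
V=U_c+\tau Q_c,\quad Z_1=U_c',\quad Z_2=\tau Q_c',\quad
F=\{v\in H^{m/2}:\langle v,Z_1\rangle=\langle v,Z_2\rangle=0\}.
\]
Consider $3\Lambda^{-1/2}V^2\Lambda^{-1/2}$. Up to $o(1)$ in norm as $R\to\infty$, it is
the sum of $3\Lambda^{-1/2}U_c^2\Lambda^{-1/2}$ and a translate of
$3\Lambda^{-1/2}Q_c^2\Lambda^{-1/2}$. Both operators are compact, and their
eigenfunctions become mutually orthogonal in the limit. So the form of $\Lambda-3V^2$ on
$H^{m/2}$ differs by $o(1)$ from a form with index $n+1$, kernel
$\operatorname{span}(Z_1,Z_2)$, and a uniform gap around zero. The space $F$ is uniformly
transversal to this kernel. Hence the form of $\Lambda-3V^2$ on $F$ is uniformly
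nondegenerate and has index $n+1$.

We now solve
\begin{equation}
\Lambda_hu-u^3=\ell_1Z_1+\ell_2Z_2,\qquad u=V+v,\quad v\in F.\label{LS}
\end{equation}
The error $\Lambda V-V^3=-3U_c(\tau Q_c)V$ and its derivatives in $(s,c)$ are
$O(e^{-\kappa R})$ in each Sobolev norm. The implicit function theorem gives a smooth
solution $(v,\ell)(s,c,h)$ for large $R$, with $(c,h)$ in a neighborhood of $(c_*,0)$
that does not depend on $R$. Each derivative of the solution is bounded uniformly in
$R$. Moreover, $(v,\ell)$ and its derivatives in $(s,c)$ are $O(e^{-\kappa R}+|h|)$. By
applying $\Lambda_h^{-1}$ to (\ref{LS}), we get these bounds in each Sobolev norm. Define
\[
\Ss(s,c,h)=S(u),\qquad \Nn(s,c,h)=\frac1{c^2-1}\int u^3dx .
\]

Suppose that $\Ss_s=0$ at some point. Then the left side of (\ref{LS}) is orthogonal to
$u'$ and $\partial_su$, which are close to $Z_1+Z_2$ and $-Z_2$. So $\ell=0$ and $u$ is a
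profile. Its operator $L_u=\Lambda_h-3u^2$ satisfies $L_uu'=0$ and
$L_u\partial_su=\sum_j(\partial_s\ell_j)Z_j$. Thus the decomposition
$H^{m/2}=F\oplus\operatorname{span}(u',\partial_su)$ is orthogonal for the form of $L_u$,
and on the second summand this form is $\operatorname{diag}(0,\Ss_{ss})$.

If also $\Ss_{ss}>0$, then $u$ is nondegenerate with Morse index $n+1$. Its branch is
obtained by solving $\Ss_s=0$ for $s=s(c)$. Along the branch $P=\Ss_c$ and $M=\Nn$, so
\begin{equation}
P'=\Ss_{cc}-\frac{\Ss_{sc}^2}{\Ss_{ss}},\qquad
M'=\Nn_c-\frac{\Nn_s\,\Ss_{sc}}{\Ss_{ss}}.\label{PM}
\end{equation}

\emph{Step 2. The four controls.} Let
\[
\Psi_R(h)=(\Ss_s,\Ss_{ss},\Ss_{sc},\Nn_s)\big|_{s=0,\,c=c_*}.
\]
At $h=0$, each of $\Ss$ and $\Nn$ is the sum of its values for $U_c$ and $Q_c$, up to an
error that is $O(e^{-\kappa R})$ together with its derivatives. Hence
$\Psi_R(0)=O(e^{-\kappa R})$, and $\Ss_{cc}\to P_U'+P_Q'$ at $h=0$.

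We compute the limit of $D\Psi_R(0)$. If $g_1,g_2,f_1,f_2\in\Dd_a$ and $g_2,f_2$ are even,
then as $R\to\infty$
\begin{equation}
\langle\M_0\Phi_i*(g_1+\tau g_2),f_1+\tau f_2\rangle\to
\bigl(\M_0\phi_i*(g_1*f_2+f_1*g_2)\bigr)(s).\label{cross}
\end{equation}
Since $\partial_{h_i}v\in F$, we obtain at $h=0$
\[
\partial_{h_i}\Ss=\frac{c^2}2\langle\M_0\Phi_i*u,u\rangle\to c^2(\M_0\phi_i*\gamma_1)(s).
\]
For the mass, let $Y=Y_U+\tau Y_Q$. Then $L_uY=3u^2+o(1)$ in $L^2$ and
$\langle Y,Z_j\rangle=o(1)$. Differentiating (\ref{LS}) gives
\[
L_u\partial_{h_i}v=-c^2\M_0\Phi_i*u+\sum_j(\partial_{h_i}\ell_j)Z_j .
\]
Pair this equation with $Y$ and use (\ref{cross}). At $h=0$ the result is
\[
\partial_{h_i}\Nn=\frac{\langle3u^2,\partial_{h_i}v\rangle}{c^2-1}
\to-\frac{c^2}{c^2-1}(\M_0\phi_i*\gamma_4)(s).
\]
Both limits may be differentiated in $(s,c)$, because all derivatives are uniformly
bounded. We have $\gamma_1'=\gamma_2$ and $\partial_c\gamma_1=\gamma_3$. So by
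(\ref{dual}), $D\Psi_R(0)$ converges to the invertible map
\[
h\mapsto\Bigl(c_*^2h_1,\ c_*^2h_2,\ 2c_*h_1+c_*^2h_3,\ -\frac{c_*^2}{c_*^2-1}h_4\Bigr).
\]
The second derivatives of $\Psi_R$ are uniformly bounded. Therefore, for large $R$, the
map $\Psi_R$ has a uniformly Lipschitz local inverse on the ball
$|\psi|\le e^{-\kappa R}$, and $|\Psi_R^{-1}(\psi)|\le Ce^{-\kappa R}$ there.

\emph{Step 3. Choice of $h$.} Put $\varepsilon=e^{-2\kappa R}$ and consider the equation
\[
\psi=\Bigl(0,\ \frac{\varepsilon^2}{\Ss_{cc}-p},\ \varepsilon,\
\varepsilon\,\frac{\Nn_c-\mu}{\Ss_{cc}-p}\Bigr),
\]
where the right side is evaluated at $s=0$, $c=c_*$, $h=\Psi_R^{-1}(\psi)$. For large $R$
we have $\Ss_{cc}-p\ge p_0/2$. So the right side is a contraction of the ball
$|\psi|\le e^{-\kappa R}$, and its fixed point is continuous in $(p,\mu)$. At the fixed
point $\Ss_s=0$ and $\Ss_{ss}>0$, and (\ref{PM}) gives $P'=p$ and $M'=\mu$. Set
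$\tilde U=u$ and $\tilde W=W+\sum h_i\Phi_i$. Then
$\|\tilde W-W\|_a\le Ce^{(a-\kappa)R}$, and (\ref{close}) follows.
\end{proof}

\subsection{The spectrum of the bound state}

\begin{proof}[Proof of Proposition \ref{Pbind}]
Take the family of Lemma \ref{Lbound}. By (\ref{close}) and Lemma \ref{Lsplit},
$\Delta_{\tilde U}\to\Delta_U\Delta_Q$ uniformly in $\lambda$ and $(p,\mu)$. Fix a small
closed disc about $0$ in which the only zero of $\Delta_U\Delta_Q$ is the fourfold zero
at $0$. Let $R$ be large. Outside the disc, the zeros of $\Delta_{\tilde U}$ in
$\re\lambda\ge0$ are $r$ positive ones and $q$ non-real pairs with positive real part,
all simple. Inside the disc there are four zeros, and by (\ref{exp}) at least two are at
$0$. So in the disc
\[
\Delta_{\tilde U}(\lambda)=\lambda^2(\lambda^2+b_1\lambda+b_0)E(\lambda),
\]
where $E$ has no zeros, and $b_0$, $b_1$, $E(0)$ are real and continuous in $(p,\mu)$.
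In particular $E(0)$ has a fixed sign. Comparison with (\ref{exp}) gives a sign
$\varsigma=\pm1$, independent of $(p,\mu)$, such that
\[
\sgn b_0=\varsigma\sgn p,\qquad
\sgn b_1=\varsigma\sgn\bigl(\mu(M_{\tilde U}+c_*\mu)\bigr)\quad\text{when }p=0 .
\]
By (\ref{dotU}) and (\ref{close}), $M_{\tilde U}\to M_*$. Hence $b_1(0,\mu_-)$ and
$b_1(0,\mu_+)$ are nonzero and have opposite signs.

Now keep $R$ fixed. If $\varsigma p<0$, the quadratic factor has one positive and one
negative root. This gives the type $(n+1,r+1,q)$.

Next take $\varsigma p>0$ so small that, at $\mu=\mu_\pm$, the coefficient $b_1$ keeps
its sign and $b_1^2>4b_0>0$. At one endpoint there are two negative roots, and at the
other there are two distinct positive roots. This gives the types $(n+1,r,q)$ and
$(n+1,r+2,q)$. At some intermediate $\mu$ we have $b_1=-\sqrt{b_0}$. There the roots are
non-real with positive real part, which gives the type $(n+1,r,q+1)$.

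It remains to show that for large $R$ all the profiles $\tilde U$ are extendable. Let
$\tilde Q$ be the ground state for $\tilde W$. Then $\tilde Q$, $\dot{\tilde Q}$ and
$Y_{\tilde Q}$ converge in $L^2$ to $Q$, $\dot Q$ and $Y_Q$. The two inequalities in the
definition hold because $M_{\tilde U}\to M_*>0$ and $|p|\le\frac12P_Q'$.

Suppose that the functions (\ref{gam}) for $(\tilde U,\tilde Q)$ are dependent along a
sequence with $R\to\infty$. Then there are $\beta=(\beta_0,\beta_1,\beta_2)$ and
$Z\in L^2$, with $|\beta|+\|Z\|_2=1$, such that
\begin{gather}
(\tilde\Lambda-3\tilde U^2)Z=-\frac{2\beta_1}{c_*}(\tilde U+\tilde U^3)
+3\beta_2\tilde U^2,\label{Z1}\\
Z*\tilde Q+\tilde U*(\beta_0\tilde Q+\beta_1\dot{\tilde Q}+\beta_2Y_{\tilde Q})=0.
\label{Z2}
\end{gather}
Here $Z$ is $\beta_1\dot{\tilde U}+\beta_2Y_{\tilde U}$ plus a multiple of $\tilde U'$.
By (\ref{Z1}), $Z$ is bounded in $H^1$. Pass to a subsequence along which
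$\beta\to\bar\beta$, $Z\rightharpoonup Z_-$ and $Z(\cdot+R)\rightharpoonup Z_+$.

Translate (\ref{Z1}) by $R$ and take the limit. This gives
$Z_+=\bar\beta_1\dot Q+\bar\beta_2Y_Q+\bar\beta_3Q'$ for some number $\bar\beta_3$. The
same limit in (\ref{Z2}) gives
\[
Q*(\bar\beta_0Q+2\bar\beta_1\dot Q+2\bar\beta_2Y_Q+\bar\beta_3Q')=0 .
\]
By (\ref{ind}), $\bar\beta=0$ and $Z_+=0$. The limit of (\ref{Z2}) without translation is
now $Z_-*Q=0$, so $Z_-=0$. Thus $Z$ tends to zero locally uniformly near both pulses, and
$\tilde U^2Z\to0$ in $L^2$. Then (\ref{Z1}) gives $\|Z\|_2\to0$, contrary to the
normalization.
\end{proof}

\section{Nonlinear stability}

The symbol of $B$ is $i\Omega$. Since $m>3$, it lies in $L^2\cap L^\infty$ on each
horizontal line in the strip. So both $B$ and $e^{\sigma x}Be^{-\sigma x}$ map $L^p$ to
$L^2$ for $1\le p\le2$, and $L^2$ to $L^p$ for $2\le p\le\infty$. Hence (\ref{sys}) is an
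ordinary differential equation in $X$, of the form
\[
\bu_t=JH'(\bu),\qquad J=\begin{pmatrix}0&B\\B&0\end{pmatrix},\qquad H'(\bu)=(u+u^3,w).
\]
As $J$ is skew, $H$ is conserved and solutions are global. Direct computation gives
\begin{equation}
c\bU_c'+JH'(\bU_c)=0,\qquad\frac d{dc}H(\bU_c)=cP'(c).\label{steady}
\end{equation}
We write $\bU=\bU_{c_0}$ and $U=U_{c_0}$, and denote the norm of
$L^2_\sigma\times L^2_\sigma$ by $\|\cdot\|_\sigma$.

\subsection{Two decay estimates}

Let $A_c=c\partial_x+JH''(\bU_c)$ and $A=A_{c_0}$. By (\ref{steady}),
\begin{equation}
A_c\bU_c'=0,\qquad A_c\partial_c\bU_c=-\bU_c',\qquad
\langle H'(\bU_c),A_c\bv\rangle=0 .\label{kernel}
\end{equation}

\begin{lemma}\label{Llin}
On $L^2_\sigma\times L^2_\sigma$, zero is an isolated eigenvalue of $A$. Its spectral
projection $\Pi$ has range $\operatorname{span}(\bU',\partial_c\bU)$. The operator
$e^{tA}(1-\Pi)$ decays exponentially in norm as $t\to+\infty$.
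\end{lemma}

\begin{proof}
In the variables $u\pm w$, the operator $c_0\partial_x+J$ has the symbols
$i(c_0\zeta\pm\Omega(\zeta))$. Their real parts are at most $-2b$. The remaining entry of
$A$ is $3BU^2$, which is Hilbert--Schmidt. A compact perturbation of the generator does
not change the essential growth bound. So the spectrum of $A$ in $\re\lambda\ge-b$
consists of finitely many eigenvalues of finite multiplicity, and the semigroup decays
exponentially on the spectral complement of those with $\re\lambda\ge0$
\cite[Sections IV.2 and V.3]{EN}.

The first component of an eigenvector is a nonzero solution of (\ref{eig}). By
assumption, $0$ is thus the only eigenvalue with $\re\lambda\ge0$. The kernel of $A$ is
one-dimensional, since $1$ is a simple eigenvalue of $K(0)$. By (\ref{kernel}) and
$\langle H'(\bU),\partial_c\bU\rangle=c_0P'\ne0$, the Jordan chain has length two.
\end{proof}

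Put $\chi(x)=1+\tanh\sigma x$ and $\varphi(x)=\operatorname{sech}\sigma x$, and fix
$c_2\in(c_1,c_0)$.

\begin{lemma}\label{Lvir}
There is $\gamma>0$ with the following property. If $\tilde\bu$ is a solution of small
energy and $\dot y(t)\ge c_2$, then
\[
\frac d{dt}\int\chi(x-y)\,e(\tilde\bu)\,dx\le-\gamma\int\varphi^2(x-y)\,e(\tilde\bu)\,dx .
\]
\end{lemma}

\begin{proof}
Write $\tilde\bu=(u,w)$, and take $y=0$ at the time considered. The left side equals
\[
-\sigma\dot y\int\varphi^2e\,dx+\langle w,[\chi,B](u+u^3)\rangle .
\]
Since $\chi(x)-\chi(x')=\varphi(x)\varphi(x')\sinh\sigma(x-x')$, we have
$[\chi,B]=\varphi B_1\varphi$, where $B_1$ has the symbol $-\im\Omega(k+i\sigma)$. By
(\ref{A2}), $B_1$ has norm at most $c_1\sigma$ on $L^2$. It also maps $L^1$ to $L^2$. So
the commutator term is at most
\[
(c_1\sigma+C\|u\|_4^2)\|\varphi u\|_2\|\varphi w\|_2
\le(c_1\sigma+C\|u\|_4^2)\int\varphi^2e\,dx .
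\]
The lemma follows because $c_2>c_1$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

\emph{Step 1. Decomposition.} Following Mizumachi \cite{Miz}, let $\tilde\bu$ be the
solution of (\ref{sys}) with initial value $\bu(0)-\bU$. The difference
$\mathbf d=\bu-\tilde\bu$ starts at $\bU$ and solves
\[
\mathbf d_t=J\operatorname{diag}(1+u^2+u\tilde u+\tilde u^2,\,1)\,\mathbf d .
\]
The coefficient $u^2+u\tilde u+\tilde u^2$ is continuous in time with values in $L^2$. So
the operator on the right is bounded on $L^2$ and on $L^2_\sigma$, and $\mathbf d$ is
$C^1$ with values in $L^2_\sigma$. Put
\[
\bv_1=\tilde\bu(t,\cdot+y),\qquad\bv_2=\mathbf d(t,\cdot+y)-\bU_c,\qquad\bv=\bv_1+\bv_2 ,
\]
so that $\bu(t,\cdot+y)=\bU_c+\bv$. We write $\bv_j=(v_j,w_j)$ and $v=v_1+v_2$.

Choose $y(t)$ and $c(t)$ by the condition $\Pi\bv_2=0$, with $y(0)=0$ and $c(0)=c_0$.
The operator $\Pi\partial_x$ is bounded, because $\Pi A$ is. The implicit function
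theorem therefore gives $C^1$ functions $y$ and $c$ as long as
$|c-c_0|+\|\bv_2\|_\sigma$ stays small. We work on an interval $[0,t_*]$ where
\begin{equation}
|c-c_0|+\|\bv_2\|_\sigma+\|\bv\|_X+\|\bv_1\|_X\le\eta,\label{boot}
\end{equation}
with $\eta$ small and fixed. No constant below depends on $t_*$. Set
\[
\rho(t)^2=\int\varphi^2e(\bv_1)\,dx,\qquad
z(t)=\|\bv_2\|_\sigma+\|e^{\sigma x}v_2\|_\infty .
\]

\emph{Step 2. The weighted estimate.} Let
$\mathbf m=(\dot y-c)\bU_c'-\dot c\,\partial_c\bU_c$. Then
\begin{equation}
\partial_t\bv_2=\frac{\dot y}{c_0}A\bv_2+\mathbf m+\mathbf r,\qquad
\mathbf r=J(N,0)+\Bigl(1-\frac{\dot y}{c_0}\Bigr)JH''(\bU)\bv_2,\label{v2}
\end{equation}
where
\[
N=3U_c(U_c+v)v_1+\bigl(3U_c^2-3U^2+3U_cv+v^2+vv_1+v_1^2\bigr)v_2 .
\]
The coefficient of $v_2$ is $O(\eta)$ in $L^2$, and $e^{\sigma x}U_c/\varphi$ is bounded.
Hence $\|e^{\sigma x}N\|_1\le C(\rho+\eta\|\bv_2\|_\sigma)$. Applying $\Pi$ to (\ref{v2})
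gives $\Pi\mathbf m=-\Pi\mathbf r$. For small $\eta$ it follows that
\begin{equation}
|\dot c|+|\dot y-c|+\|\mathbf r\|_\sigma\le C(\rho+\eta\|\bv_2\|_\sigma).\label{mod}
\end{equation}
In particular $\dot y\ge\frac12(c_0+c_2)$, and Lemma \ref{Lvir} gives
$\|\rho\|_{L^2\cap L^\infty}\le C\delta$.

As in \cite{MW}, we use $y/c_0$ as the time variable in (\ref{v2}). Since $\bv_2(0)=0$,
\[
\bv_2(t)=\int_0^te^{(y(t)-y(s))A/c_0}(1-\Pi)(\mathbf m+\mathbf r)(s)\,ds .
\]
Lemma \ref{Llin}, (\ref{mod}) and Gronwall's inequality give
$\|\bv_2(t)\|_\sigma\le C\int_0^te^{-\beta(t-s)}\rho(s)\,ds$ for some $\beta>0$.

The first component of (\ref{v2}) is the transport equation
$\partial_tv_2=\dot y\,\partial_xv_2+Bw_2+m_1$, where $m_1$ is the first component of
$\mathbf m$. Integration along characteristics gives
\[
\|e^{\sigma x}v_2(t)\|_\infty\le
C\int_0^te^{-\sigma(y(t)-y(s))}\bigl(\|\bv_2(s)\|_\sigma+\rho(s)\bigr)ds .
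\]
After decreasing $\beta$, we conclude that
\begin{equation}
z(t)\le C\int_0^te^{-\beta(t-s)}\rho(s)\,ds,\qquad
\|z\|_{L^2\cap L^\infty}\le C\delta .\label{z}
\end{equation}

\emph{Step 3. The energy estimate.} Let $\Theta=H(\bU_c)+\langle H'(\bU_c),\bv\rangle$.
The equation for $\bv$ is
\[
\partial_t\bv=A_c\bv+(\dot y-c)\partial_x\bv+\mathbf m+J(3U_cv^2+v^3,0).
\]
With (\ref{steady}) and (\ref{kernel}), it yields
\[
\dot\Theta=-\langle H''(\bU_c)\mathbf m,\bv\rangle+c\int U_c'(3U_cv^2+v^3)\,dx .
\]
The profiles and their derivatives are $O(e^{-4\sigma|x|})$, and $|v_1|^3\le Ce(\bv_1)$.
So (\ref{mod}) and (\ref{z}) give $|\dot\Theta|\le C(\rho^2+z^2)$, and hence
$\int|\dot\Theta|\,dt\le C\delta^2$. Also
\begin{equation}
|\Theta-H(\bU_c)|\le C(\rho+z).\label{Th}
\end{equation}
Since $\frac d{dc}H(\bU_c)\ne0$, we obtain $|c-c_0|\le C\delta$. Next,
\[
H(\bu)-\Theta=\frac12\|\bv\|_2^2
+\int\Bigl(\frac32U_c^2v^2+U_cv^3+\frac14v^4\Bigr)dx .
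\]
Because $|U_cv^3|\le\frac32U_c^2v^2+\frac16v^4$, the right side lies between
$\frac13H(\bv)$ and $CH(\bv)$. Conservation of $H(\bu)$ now gives
$H(\bv(t))\le C\delta^2$.

The left side of (\ref{boot}) is therefore $O(\delta^{1/2})$. For small $\delta$, a
continuity argument shows that the decomposition and all the estimates hold on
$[0,\infty)$. This proves the orbital stability bound.

\emph{Step 4. Convergence.} Fix $t$, and apply Lemma \ref{Lvir} along the line
$s\mapsto y(t)-c_2(t-s)$. Since $y(t)-c_2t\to\infty$, we get
\[
\int\chi\,e(\bv_1(t))\,dx\le\int\chi(x-y(t)+c_2t)\,e(\tilde\bu(0))\,dx\to0 .
\]
As $\varphi^2\le2\chi$, it follows that $\rho\to0$, and then $z\to0$ by (\ref{z}). The
function $\Theta$ has a limit. By (\ref{Th}), $c(t)$ has a limit $c_+$, and by
(\ref{mod}), $\dot y\to c_+$. The energies of $\bv_1$ and $\bv_2$ on each half-line
$x>x_0$ tend to zero. This completes the proof of Theorem \ref{T2}.\hfill$\square$

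\medskip
Corollary \ref{C1} follows from Theorem \ref{T2} and (\ref{parity}).

\section{Discussions}

\begin{center}\textit{(a) The role of two-way propagation}\end{center}

The coefficient $\Gamma$ is a difference of squares:
\[
4\Gamma=\bigl((cM)'+M'\bigr)^2-\bigl((cM)'-M'\bigr)^2 .
\]
Heuristically, the two squares measure the long waves that a pulse of slowly changing
speed emits in the two directions. In the frame of the pulse, these two families carry
energy of opposite signs. So one of them damps an internal mode that the other
amplifies. A product of the same kind, involving mass and circulation, appears in the
formal analysis of transverse instability of water waves by Kataoka and Tsutahara
\cite{KT}. For KDV and BBM type equations there is only one family. The computation of
Lemma \ref{Lexp} then gives a positive multiple of $(M')^2$ in place of $\Gamma$, and
the sign change used in Section 3.3 is not available.

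\begin{center}\textit{(b) The scope of the results}\end{center}

The genericity in Theorem \ref{T1} is topological. The open sets that we construct are
very thin, and we make no claim about measure. We also do not exhibit a stable wave of
index two for a preassigned symbol such as $k^2+k^4$.

The choice of nonlinearity enters through (\ref{ind}). For the nonlinearity $u^2$, the
three functions used to prove (\ref{ind}) become multiples of $Q^2$, $Q+Q^2$ and $Q$,
which are dependent. The condition $m>3$ gives the smoothing used in Section 4. It
excludes the classical symbol $k^2$, although it allows $k^2+\beta k^4$ with $\beta$
arbitrarily small.

\begin{center}\textit{(c) Some open problems}\end{center}

(i) Our waves with oscillatory growing modes have Morse index at least two. The
construction says nothing about index one, or about types outside (\ref{range}).

(ii) We do not decide whether a KDV or BBM type equation can have a nonlinearly stable
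wave of Morse index at least two.

(iii) We prove nothing about the full water wave problem. It also has two families of
long waves with energies of opposite signs. It would be interesting to know whether
stratification or bottom topography can play the role of the kernel $W$ there.

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{Lsmall}]
Let $\epsilon^2=c^2-1$. By (H), $\Omega_0'(k)=1-\frac32k^2+O(k^4)$ near $0$, and
$\Omega_0'\to0$ at infinity. The function $|\Omega_0'(k+iy)|^2$ is even in $y$ and has
bounded second derivatives for $|y|\le a_0/2$. So for some $\delta_0>0$
\[
|\Omega_0'(k+iy)|\le1-\delta_0\min(k^2,1)+Cy^2 .
\]
Fix a small $\theta\in(0,1/\sqrt3)$ and let $\sigma=\theta\epsilon$, $a=4\sigma$. For
small $\epsilon$ and $|y|\le a$ we obtain
\begin{equation}
|\im\Omega_0(k+iy)|\le\bigl(c-\tfrac16\epsilon^2-\delta_0\min(k^2,1)\bigr)|y|.\label{gv}
\end{equation}
This gives (\ref{A2}). It also excludes non-real solutions of
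$\Omega_0(\zeta)=\pm c\zeta$ in the strip, which together with (H) gives (\ref{A1}).

Put $U(x)=\epsilon Q_\epsilon(\epsilon x)$. Then (\ref{profile}) says that $Q_\epsilon$
is obtained from $Q_\epsilon^3$ by the multiplier
$(1+c^2\epsilon^{-2}\alpha_0(\epsilon k))^{-1}$. This multiplier converges to
$(1+k^2)^{-1}$ uniformly on $\R$, since $\alpha_0(k)/k^2$ is bounded below. The limit
equation has the solution $Q_0=\sqrt2\operatorname{sech}x$. The operator
$L_0=-\partial_x^2+1-3Q_0^2$ has Morse index one, and its kernel is spanned by $Q_0'$.
The proof of Lemma \ref{Lprof}(b) gives even nondegenerate solutions
$Q_\epsilon\to Q_0$ in $H^1$ of Morse index one. Their mass is positive by (\ref{dotU}).

Now put $\lambda=\epsilon^3z/2$ and $\zeta=\epsilon\xi$, where $\xi=k+i\theta$ and
$\re z\ge-\theta/6$. After scaling,
$\Delta_U(\lambda)={\det}_2(1-3Q_\epsilon g_\epsilon Q_\epsilon)$ with the multiplier
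\[
g_\epsilon=\epsilon^2G_\lambda(\zeta)=\frac{\epsilon^2\Omega_0(\zeta)}2
\Bigl(\frac1{c\zeta+i\lambda-\Omega_0(\zeta)}
-\frac1{c\zeta+i\lambda+\Omega_0(\zeta)}\Bigr).
\]
By (\ref{gv}), both denominators have imaginary part at least
$\theta\epsilon\bigl(\frac1{12}\epsilon^2+\delta_0\min(\epsilon^2k^2,1)\bigr)$. Hence
$|g_\epsilon|\le C/(1+|k|)$ for $|k|\le1/\epsilon$, and the $L^2$ norm of $g_\epsilon$
on $|k|\ge1/\epsilon$ is $O(\epsilon^{1/2})$. For fixed $k$, the first denominator is
$\frac12\epsilon^3(\xi+\xi^3+iz+O(\epsilon^2))$, and the second has modulus at least
$\theta\epsilon$ when $\epsilon$ is small. By dominated convergence,
\[
g_\epsilon\to g_0=\frac{\xi}{\xi+\xi^3+iz}\quad\text{in }L^2(dk),
\text{ uniformly in }z .
\]
So $\Delta_U(\epsilon^3z/2)$ converges uniformly to
$\Delta_*(z)={\det}_2(1-3Q_0g_0Q_0)$, and $\Delta_*\to1$ at infinity.

The zeros of $\Delta_*$ are the eigenvalues of $\partial_xL_0$ on $L^2_\theta$. This
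operator is the linearization of the modified KDV equation at its soliton. Pego and
Weinstein \cite{PW94} proved that, for $0<\theta<1/\sqrt3$, its only eigenvalue with
$\re z\ge0$ is $0$.

To find the order of this zero, let $\dot Q_0=\frac12(Q_0+xQ_0')$, so that
$L_0\dot Q_0=-Q_0$. Then $(L_0-z\partial^{-1})(Q_0'-z\dot Q_0)=z^2\partial^{-1}\dot Q_0$,
and $\langle Q_0',\partial^{-1}\dot Q_0\rangle=-\frac14\|Q_0\|_2^2\ne0$. The argument of
Lemma \ref{Lexp} shows that the order is two.

By Rouch\'e's theorem, for small $\epsilon$ the function $\Delta_U(\epsilon^3z/2)$ has
exactly two zeros in a small disc about $0$, and no others with $\re z\ge0$. By
(\ref{exp}), both are at $0$ and $P'\ne0$. So $U$ has type $(1,0,0)$.
\end{proof}

\end{document}
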